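\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Main}{Theorem}

\DeclareMathOperator{\initial}{in}

\begin{document}

\title[A short proof of Trung's theorem]{A short proof of Trung's theorem \\ on the initial ideal of generic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Duc Trung proved Pardue's Conjecture on the initial ideal of $n$ generic forms in $n$ variables under a growth condition on the degrees, and deduced cases of Fr\"oberg's Conjecture. We give a short, self-contained proof of both results over a field of any characteristic. It rests on a Lefschetz property of generic complete intersections, which we reduce to a remark about monomials in two variables.
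\end{abstract}

\maketitle

\section{Introduction}

Let $F \subset K$ be fields of arbitrary characteristic and let $R = K[x_1,\dots,x_n]$. Forms $f_1,\dots,f_r \in R$ of positive degrees $d_1,\dots,d_r$ are \emph{generic} if the coefficients of all monomials of degree $d_i$ in $f_i$, for $i=1,\dots,r$, are together algebraically independent over $F$. We then call $I=(f_1,\dots,f_r)$ a \emph{generic ideal of type} $(n;d_1,\dots,d_r)$. For statements about initial ideals and Hilbert series, this is equivalent to the usual formulation with Zariski open sets over an infinite field; see \cite[Section 2.2]{KY}.

Write $HS$ for the Hilbert series, and $\lceil P(z) \rceil$ for the power series $P(z)$ cut off just before its first non-positive coefficient.

\begin{Conjecture}[Fr\"oberg \cite{F}]\label{Froberg}
Every generic ideal $I$ of type $(n;d_1,\dots,d_r)$ satisfies
\[
HS_{R/I}(z) = \left\lceil \frac{\prod_{i=1}^r (1-z^{d_i})}{(1-z)^n} \right\rceil .
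\]
\end{Conjecture}

The classical cases are $r \le n$, $n \le 2$ \cite{F}, $n=3$ \cite{A}, and $r=n+1$ in characteristic zero \cite{S}. Pardue showed that the conjecture, taken for all types, is equivalent to a statement on initial ideals. We use the degree reverse lexicographic order with $x_1 > \dots > x_n$ throughout, and $\max(x^\mu)$ is the index of the last variable occurring in the monomial $x^\mu$.

\begin{Conjecture}[{Pardue \cite[Conjecture E]{P}}]\label{Pardue}
Let $I$ be a generic ideal of type $(n;d_1,\dots,d_n)$, and let $x^\mu$ be a minimal generator of $\initial(I)$, of degree $t$ and with $\max(x^\mu)=m$. Then $\initial(I)$ contains all monomials of degree $t$ in $x_1,\dots,x_{m-1}$.
\end{Conjecture}

Cho and Park \cite{CP} and Capaverde and Gao \cite{CG} proved a stronger conjecture of Moreno-Soc\'{\i}as when each degree is roughly at least the sum of the preceding ones. For Conjecture \ref{Pardue}, Trung \cite{T} showed that about half of that sum is enough. Put
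\[
\delta_i = d_1+\dots+d_i-i \quad (i \ge 1), \qquad
\sigma_i = \min\left\{\delta_{i-1}, \left\lfloor \frac{\delta_i}{2} \right\rfloor \right\} \quad (i \ge 2).
\]

\begin{Main}[Trung]\label{ThmPardue}
Let $I$ be a generic ideal of type $(n;d_1,\dots,d_n)$ with $d_1 \le \dots \le d_n$. If $d_i \ge \sigma_{i-1}$ for all $4 \le i \le n$, then Conjecture \ref{Pardue} holds for $I$.
\end{Main}

The hypothesis is empty for $n \le 3$. We also prove Trung's application to Fr\"oberg's Conjecture, in the following form.

\begin{Main}\label{ThmFroberg}
Let $I$ be a generic ideal of type $(n;d_1,\dots,d_r)$ with $d_1 \le \dots \le d_r$. If $r \le n+1$, or if $r \ge n+2$ and $d_{n+2} \ge \sigma_{n+1}$, then Conjecture \ref{Froberg} holds for $I$.
\end{Main}

In \cite[Theorem 2]{T} it is assumed that $r \le n+2$ and that $d_i \ge \sigma_{i-1}$ for all $4 \le i \le r$. Since the inequality $d_3 \ge \sigma_2$ is automatic, Theorem \ref{ThmFroberg} contains that result.

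The proof in \cite{T} builds $\initial(I)$ one variable at a time through a study of block matrices. It relies on the determinant computations of \cite{CG} and, through them, on the structure theorem of \cite{MS}. We use none of these, and we do not describe $\initial(I)$. We prove that the last variable is a strong Lefschetz element of a generic complete intersection (Proposition \ref{Lefschetz}), and then examine one minimal generator in one degree.

The statement of Proposition \ref{Lefschetz} is not new. In characteristic zero it follows from the theorem of Stanley \cite{S} and Watanabe \cite{W}, and in \cite{CG} it is derived from \cite{MS}. In characteristic $2$, the strong Lefschetz property of generic complete intersections is called folklore in \cite{AOPP}, where it is proved with residue identities. Adjoining one variable at a time, as in \cite{HP}, and reducing to two variables by a Jordan decomposition, as in \cite{W,HW,L}, are also known techniques. Our simplification is in the two-variable step: we specialize a generic binary form to a monomial, so no determinant has to be evaluated and the characteristic plays no role. The passage from injectivity of a variable to generators of $\initial(I)$ is the familiar one behind \cite[Section 15.7]{E} and \cite[Theorem 2]{P}.

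\section{Preliminaries}

For $1 \le m \le n$, let $R^{(m)} = K[x_1,\dots,x_m]$ and let $\pi_m \colon R \to R^{(m)}$ set $x_{m+1},\dots,x_n$ equal to zero. Setting variables equal to zero turns generic forms into generic forms in the remaining variables. We use genericity through the usual semicontinuity argument.

\begin{Lemma}\label{Specialization}
Let $f_1,\dots,f_r \in R$ be generic forms, let $M$ be a monomial ideal (possibly zero), and let $t \ge 0$.
\begin{enumerate}
\item For any $h_1 \in R_{d_1},\dots,h_r \in R_{d_r}$,
\[
\dim_K \big(R/(M,f_1,\dots,f_r)\big)_t \le \dim_K \big(R/(M,h_1,\dots,h_r)\big)_t .
\]
\item Let $k \le r$ and $V = \big(R/(M,f_1,\dots,f_k)\big)_t$. The forms $f_i$ with $i>k$ and $d_i=t$ span $V$ or are linearly independent in $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Consider the coefficient matrix of the monomials in $M_t$ and the degree $t$ monomial multiples of the $f_i$. Each minor is a polynomial over $F$ evaluated at the coefficients of the $f_i$. If the minor vanishes, this polynomial is zero, so the corresponding minor for the $h_i$ vanishes too.

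(2) Let $s$ be the number of these forms, and discard the other $f_i$ with $i>k$. Apply (1), keeping $f_1,\dots,f_k$ and replacing the $s$ forms by forms whose span in $V$ has dimension $\min\{s,\dim_K V\}$.
\end{proof}

We also need three textbook facts.

\smallskip
\noindent (A) \emph{Duality.} If $f_1,\dots,f_n$ are forms of degrees $d_1,\dots,d_n$ and $A = R/(f_1,\dots,f_n)$ is finite-dimensional, then they are a regular sequence, $A_t=0$ for $t>\delta_n$, and multiplication $A_t \times A_{\delta_n-t} \to A_{\delta_n} \cong K$ is a perfect pairing \cite[Chapter 21]{E}. This applies to generic forms, by Lemma \ref{Specialization}(1) with $h_i = x_i^{d_i}$.

\smallskip
\noindent (B) \emph{Graded Jordan form.} A finite-dimensional graded $K[x]$-module is a direct sum of modules $\big(K[x]/(x^a)\big)(-c)$ with $a \ge 1$. Here the shift $(-c)$ puts the generator in degree $c$.

\smallskip
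\noindent (C) \emph{The order.} In each degree, the monomials of $R^{(m)}$ are larger than all other monomials. So if $h$ is a form with $\pi_m(h) \ne 0$, then $\initial(h) = \initial(\pi_m(h))$. Likewise, a nonzero form $h \in R^{(m)}$ is divisible by $x_m$ whenever $\initial(h)$ is.

\section{Main results}

Theorem \ref{ThmPardue} will follow from a restriction on counterexamples that needs no growth condition on the degrees.

\begin{Theorem}\label{Window}
Let $I = (f_1,\dots,f_n)$ be a generic ideal of type $(n;d_1,\dots,d_n)$ with $d_1 \le \dots \le d_n$. Let $x^\mu$ be a minimal generator of $\initial(I)$, of degree $t$ and with $\max(x^\mu)=m$. If some monomial of degree $t$ in $x_1,\dots,x_{m-1}$ is not in $\initial(I)$, then
\[
2 \le m < n \qquad \text{and} \qquad d_{m+1} < t \le \sigma_m .
\]
\end{Theorem}

We first prove the Lefschetz property, beginning with two variables.

\begin{Lemma}\label{Binary}
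Let $g \in K[x,y]$ be a generic form of degree $d$, and let $a,b \ge 1$. Then $K[x,y]/(x^a,y^b,g)$ is zero in every degree $t$ with $2t \ge a+b+d-2$.
\end{Lemma}

\begin{proof}
Put $p = \max\{0,t-b+1\}$ and $q=\max\{0,t-a+1\}$. Every monomial of degree $t$ outside $(x^a,y^b)$ is divisible by $x^py^q$. Since $p+q \ge 2t-a-b+2 \ge d$, some monomial $h$ of degree $d$ divides $x^py^q$. Thus $(x^a,y^b,h)$ contains all monomials of degree $t$, and Lemma \ref{Specialization}(1) applies.
\end{proof}

\begin{Proposition}\label{Lefschetz}
Let $A = R/(f_1,\dots,f_n)$ with $f_1,\dots,f_n$ generic, and let $b \ge 1$. The map $x_n^b \colon A_{t-b} \to A_t$ is surjective if $2t \ge \delta_n+b$ and injective if $2t \le \delta_n+b$.
\end{Proposition}

\begin{proof}
By (A), the transpose of this map is $x_n^b \colon A_{\delta_n-t} \to A_{\delta_n-t+b}$, so the second assertion follows from the first. We prove by induction on $n$, for all $b$ at once, that $(A/x_n^bA)_t=0$ when $2t \ge \delta_n+b$. For $n=1$ the inequality forces $t \ge \min\{d_1,b\}$, as required.

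Let $n \ge 2$ and write $x=x_{n-1}$, $y=x_n$. Put
\[
A' = R^{(n-1)}/\big(\pi_{n-1}(f_1),\dots,\pi_{n-1}(f_{n-1})\big), \qquad g = f_n(0,\dots,0,x,y).
\]
By (B), we have $A' \cong \bigoplus_j \big(K[x]/(x^{a_j})\big)(-c_j)$ as a graded $K[x]$-module. The $j$th summand is killed by $x^{a_j}$, so it survives in $A'/x^{a_j}A'$, and it is nonzero in degree $c_j+a_j-1$. The induction hypothesis with $b=a_j$ gives $2(c_j+a_j-1) < \delta_{n-1}+a_j$, that is,
\begin{equation}\label{Blocks}
2c_j + a_j \le \delta_{n-1}+1 .
\end{equation}

Now replace $f_i$ by $\pi_{n-1}(f_i)$ for $i<n$, and $f_n$ by $g$. This replaces $A/x_n^bA$ by
\[
A'[y]/(y^b,g) \;\cong\; \bigoplus_j \big(K[x,y]/(x^{a_j},y^b,g)\big)(-c_j).
\]
If $2t \ge \delta_n+b = \delta_{n-1}+d_n-1+b$, then \eqref{Blocks} gives $2(t-c_j) \ge a_j+b+d_n-2$. By Lemma \ref{Binary}, every summand is zero in degree $t$. Hence $(A/x_n^bA)_t=0$ by Lemma \ref{Specialization}(1).
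\end{proof}

\begin{proof}[Proof of Theorem \ref{Window}]
Since $t \ge 1$ and there is a monomial of degree $t$ in $x_1,\dots,x_{m-1}$, we have $m \ge 2$. Write $\bar h = \pi_m(h)$ for $h \in R$, and put
\[
J = (\bar f_1,\dots,\bar f_m) \subset R^{(m)}, \qquad A = R^{(m)}/J, \qquad V = (A/x_mA)_t .
\]
The image of $I_t$ in $V$ is a proper subspace. Otherwise every monomial of degree $t$ in $R^{(m-1)}$ would equal $\pi_{m-1}(h)$ for some $h \in I_t$, and would lie in $\initial(I)$ by (C).

In particular $V \ne 0$. Proposition \ref{Lefschetz}, applied to $A$ with $b=1$, shows that $2t \le \delta_m$, and hence that
\begin{equation}\label{Injective}
x_m \colon A_{t-1} \to A_t \quad \text{is injective.}
\end{equation}
Also $t \le \delta_{m-1}$ by (A), because $A/x_mA$ is a quotient of the algebra defined by the generic forms $\pi_{m-1}(f_1),\dots,\pi_{m-1}(f_{m-1})$ in $R^{(m-1)}$. Thus $t \le \sigma_m$.

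Suppose that $m=n$ or $d_{m+1} \ge t$, so that $d_i \ge t$ for all $i>m$. Choose $h \in I_t$ with $\initial(h)=x^\mu$. By (C), $\bar h = x_m h'$ for a form $h' \in R^{(m)}$ with $\initial(h') = x^\mu/x_m$. For degree reasons,
\[
x_m h' \equiv \sum_{i>m,\ d_i=t} \lambda_i \bar f_i \pmod{J}, \qquad \lambda_i \in K .
\]
The forms $\bar f_i$ in this sum do not span $V$, so they are linearly independent in $V$ by Lemma \ref{Specialization}(2). The left side is zero in $V$, so every $\lambda_i$ is zero. Thus $x_mh' \in J$, and $h' \in J$ by \eqref{Injective}. Then $h'$ is the image under $\pi_m$ of a form in $I$, and (C) gives $x^\mu/x_m \in \initial(I)$. This contradicts the minimality of $x^\mu$. Therefore $m<n$ and $d_{m+1}<t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPardue}]
By Theorem \ref{Window}, a counterexample would give $d_{m+1}<\sigma_m$ for some $2 \le m<n$. For $m \ge 3$ this is excluded by the hypothesis. For $m=2$ it is excluded by $\sigma_2 \le d_1-1 < d_3$.
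\end{proof}

\section{Application to Fr\"oberg's Conjecture}

Theorem \ref{ThmFroberg} follows directly from Proposition \ref{Lefschetz}, without passing through initial ideals.

\begin{proof}[Proof of Theorem \ref{ThmFroberg}]
The case $r \le n$ is that of a complete intersection, so let $r>n$. Put $Q^{(i)} = R/(f_1,\dots,f_i)$, with $Q^{(0)}=R$. We claim that each map
\[
f_i \colon Q^{(i-1)}_{t-d_i} \longrightarrow Q^{(i-1)}_t
\]
is injective or surjective. For $i \le n$ it is injective by (A).

Let $i=n+1$. By Lemma \ref{Specialization}(1), the rank of $f_{n+1}$ on $Q^{(n)}$ is, in each degree, at least the rank of $x_n^{d_{n+1}}$. So the claim follows from Proposition \ref{Lefschetz}, which also gives $Q^{(n+1)}_t=0$ for $2t \ge \delta_n+d_{n+1} = \delta_{n+1}+1$. Since $Q^{(n)}_t=0$ for $t>\delta_n$, we conclude that $Q^{(n+1)}_t=0$ for all $t>\sigma_{n+1}$.

Let $i \ge n+2$, so that $d_i \ge \sigma_{n+1}$. The source of the map is zero for $t<d_i$, and its target is zero for $t>d_i$. For $t=d_i$ the source is $K$, and Lemma \ref{Specialization}(2), applied to $f_1,\dots,f_i$ with $k=i-1$, proves the claim.

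The rest is the standard count for semi-regular sequences \cite[Proposition 1]{P}, which we recall. Let $T$ be the least degree with $(R/I)_T=0$. For $t<T$ none of the maps above is surjective, so all are injective. Hence the series
\[
HS_{Q^{(i)}}(z) - (1-z^{d_i})\,HS_{Q^{(i-1)}}(z),
\]
whose coefficients are the dimensions of the kernels, is zero in degrees below $T$ and non-negative in degree $T$. This property is preserved by sums and by multiplication by $1-z^d$ for $d \ge 1$. By induction on $i$, it therefore holds for $HS_{R/I}(z)-P(z)$, where $P(z) = \prod_{i=1}^r(1-z^{d_i})/(1-z)^n$. So the coefficients of $P(z)$ in degrees $t<T$ are the positive numbers $\dim_K (R/I)_t$, and its coefficient in degree $T$ is at most zero. This means that $HS_{R/I}(z) = \lceil P(z) \rceil$.
\end{proof}

\end{document}
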